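\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\calO}{\mathcal O}
\newcommand{\calX}{\mathcal X}
\newcommand{\GIT}{\mathcal M^{\mathrm{GIT}}}
\newcommand{\MK}{\mathcal M^{\mathrm K}}
\newcommand{\MT}{\overline{\mathcal M}}
\newcommand{\cusp}{\mathfrak c}
\newcommand{\wK}{w^{\mathrm K}}
\newcommand{\wT}{w^{\mathrm T}}
\newcommand{\wR}{\widetilde R}
\newcommand{\wD}{\widetilde D}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\vol}{vol}
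\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}

\title{Incomparable smooth compactifications of the moduli space of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli space of cubic surfaces has two natural orbifold compactifications, the Kirwan blowup $\MK$ and the toroidal compactification $\MT$. They are known to be neither $K$-equivalent nor derived equivalent. We prove that neither is smaller than the other. No birational map between them is a $K$-inequality in either direction, whether one uses the canonical classes of the varieties or of the moduli stacks. There is no fully faithful functor in either direction between the derived categories of their canonical stacks, and every morphism between the two varieties is constant. The proofs rest on a complete description of both spaces: $\MT$ is a toric variety, while $\MK$ is a non-toric weak Fano variety whose Cox ring is an explicit hypersurface.
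\end{abstract}

\maketitle

\section{Introduction}

The moduli space of smooth complex cubic surfaces is compactified by the GIT quotient $\GIT\cong\PP(1,2,3,4,5)$. By Allcock, Carlson and Toledo \cite{ACT}, this is also the Baily--Borel compactification of a four-dimensional ball quotient. Its only cusp $\cusp$ is the class of the cubic $x_0x_1x_2+x_3^3=0$. Each description comes with its own modification at $\cusp$. These are the Kirwan blowup $\MK$ \cite{Kir}, with exceptional divisor $E$, and the toroidal compactification $\MT$, with exceptional divisor $T$. Both have finite quotient singularities and Picard number two. We write $f:\MK\dashrightarrow\MT$ for the period map, $D,R\subset\GIT$ for the discriminant and Eckardt divisors, and $\wD,\wR$ for their strict transforms on either space.

Casalaina-Martin, Grushevsky, Hulek and Laza \cite{CGHL} proved that neither $f$ nor $f^{-1}$ is a morphism, and that $\MK$ and $\MT$ are not $K$-equivalent, although their classes in the Grothendieck ring agree. The intersection numbers on $\MK$ and the nef and effective cones of $\MT$ were then computed in \cite{CGH}; see also \cite{Sch}. Hulek, Kond\=o and Maeda \cite[Thm.~1.9]{HKM} showed that the two associated smooth stacks are not derived equivalent. Parallel questions for Deligne--Mostow varieties are studied in \cite{HKM,HM}.

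Both equivalences come from order relations, and Kawamata's DK hypothesis \cite{Kaw} is phrased in terms of these: an inequality between canonical divisors on one side, a fully faithful embedding on the other. The results above leave open whether one compactification is the smaller of the two, as happens for the two sides of a flip. We show that it is not. Since both varieties are rational, there are as many birational maps between them as elements of the Cremona group of $\PP^4$, and our main theorem covers all of them.

\begin{teo}\label{T:K}
Let $Z$ be a smooth projective variety, and let $g:Z\to\MK$ and $h:Z\to\MT$ be arbitrary birational morphisms.
\begin{enumerate}
\item Neither $g^*K_{\MK}-h^*K_{\MT}$ nor its negative is pseudo-effective.
\item If the canonical divisors are defined by one rational $4$-form on $Z$, then
$$g^*\bigl(K_{\MK}+\tfrac12\wR\bigr)-h^*\bigl(K_{\MT}+\tfrac12\wR\bigr)$$
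has both a positive and a negative coefficient.
\end{enumerate}
\end{teo}

For comparison, \cite[Thm.~1.2]{CGHL} says that the divisor in (1) is not $\QQ$-linearly trivial. Part (2) is the version for moduli stacks: a general Eckardt cubic has an involution, so the canonical class of the stack of stable cubic surfaces is $K+\frac12R$. Top self-intersection numbers do not suffice for either part. In each case we exhibit two invariants that are monotone under $K$-inequalities and that rank the two spaces in opposite orders.

The same happens for derived categories. As in \cite{HKM,Kaw}, we attach to a variety with quotient singularities its \emph{canonical stack}, the smooth Deligne--Mumford stack over it with no stabilizers in codimension one. Functors are exact and $\CC$-linear.

\begin{teo}\label{T:D}
There is no fully faithful functor, in either direction, between the bounded derived categories of the canonical stacks of $\MK$ and $\MT$. The same holds for the categories of perfect complexes on the varieties $\MK$ and $\MT$.
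\end{teo}

Next, the failure of $f$ to extend \cite[Thm.~1.1]{CGHL} depends neither on the choice of the map nor on the choice of the ball quotient.

\begin{teo}\label{T:maps}
\leavevmode
\begin{enumerate}
\item Every continuous map $\MK\to\MT$ or $\MT\to\MK$ is zero on rational cohomology in positive degrees. In particular, every morphism between the two varieties is constant.
\item $\MK$ is not isomorphic to the toroidal compactification of any non-compact arithmetic ball quotient.
\end{enumerate}
\end{teo}

We deduce these theorems from explicit global models. Let $H$ be the pullback of $\calO(1)$ from $\PP(1,2,3,4,5)$.

\begin{teo}\label{T:models}
In one and the same system of coordinates at $\cusp$, the spaces $\MK$ and $\MT$ are the weighted blowups of $\GIT$ with weights
$$\wK=(3,3,7,8)\qquad\text{and}\qquad \wT=(2,3,6,6).$$
Moreover:
\begin{enumerate}
\item $\MT$ is a toric variety. Its fan is the complete simplicial fan in $\ZZ^4$ with rays the standard basis vectors and $-(2,3,4,5)$, star subdivided at $(2,3,6,6)$.
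\item $\MK$ is not toric. Its Cox ring is
$$\CC[y_1,\dots,y_6,e]\big/\bigl(y_3^2-y_1^2y_4-y_1y_5e-y_6e^2\bigr),$$
where the variables have degrees $H$, $2H-3E$, $3H-3E$, $4H-6E$, $5H-7E$, $6H-8E$, $E$.
\item The divisor $-K_{\MK}=5(3H-4E)$ is semi-ample and big. Together with $H$ it spans the nef cone of $\MK$.
\end{enumerate}
\end{teo}

The weights account for the discrepancies $20$ and $16$ of \cite{CGHL}, and for the numbers $T^4=-1/216$ of \cite{CGHL} and $E^4=-1/504$ of \cite[Thm.~2.2]{CGH}. On the toroidal side, a related local description has been obtained by Chu \cite{Chu}, who presents the moduli stack of stable pairs near its boundary by variation of GIT.

Section~\ref{S:example} illustrates the difference between inequivalence and incomparability. In Section~\ref{S:models} we prove Theorem~\ref{T:models}. Theorems~\ref{T:K}, \ref{T:D} and \ref{T:maps} are proved in Sections~\ref{S:K}, \ref{S:D} and \ref{S:maps}. Two computations in the Luna slice are collected in the Appendix.

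\begin{rem}
Theorem~\ref{T:K} does not extend to every coefficient of $\wR$: for the coefficient $\frac23$ the period map is crepant (Remark~\ref{R:23}). Also, Theorem~\ref{T:D} concerns the canonical stacks. We do not settle the embedding question for the moduli stacks, which have stabilizers along $\wR$.
\end{rem}

\section{A motivating example}\label{S:example}

We first fix some terminology. Local coordinates at a smooth point of a $d$-fold, together with a primitive vector $w$ of $d$ positive integers, define a monomial valuation and a weighted blowup. Its exceptional divisor $F_w\cong\PP(w)$ has discrepancy $|w|-1$, where $|w|=\sum w_i$, and $(-F_w)^d=-1/\prod w_i$. For a second such vector $n$, the pullback of $F_w$ satisfies
\begin{equation}\label{E:min}
\ord_{F_n}(F_w)=\min_i\, n_i/w_i .
\end{equation}

Let $M'$ and $M''$ be the blowups of a point of $\PP^2$ with weights $(1,1)$ and $(2,3)$. These surfaces serve in \cite[\S2]{CGHL} as a model for $\MK$ and $\MT$, since they have the same class in the Grothendieck ring and are not $K$-equivalent. They are nevertheless comparable. By \eqref{E:min}, on their minimal common resolution
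$$K_{M''}-K_{M'}=\tfrac13F_{(1,1)}+F_{(1,2)}+2F_{(2,3)}\ \ge\ 0 .$$

For the weights of Theorem~\ref{T:models}, the same computation shows that $K_{\MK}-K_{\MT}$ has coefficient $20-16=4$ along $E$ and $\frac{40}3-16=-\frac83$ along $T$. So the period map is not a $K$-inequality. The main task is to exclude all other birational maps.

\section{Explicit models for the two compactifications}\label{S:models}

\subsection{Preliminaries}
We have $\GIT=\Proj S$, where $S=\CC[I_8,I_{16},I_{24},I_{32},I_{40}]$ is generated by Salmon's invariants and $\deg I_{8k}=k$. The cusp is $\cusp=(8:1:0:0:0)$. With $J=I_8^2-64I_{16}$, the divisor $D$ is defined by
$$I_{\mathrm{disc}}=J^2-2^{14}\bigl(I_{32}+\tfrac18I_8I_{24}\bigr);$$
see \cite{DvG} and \cite[\S3.2]{CGHL}. Thus $I_8,J,I_{24},I_{\mathrm{disc}},I_{40}$ freely generate $S$, and the last four vanish at $\cusp$.

\begin{lem}\label{L:val}
\leavevmode
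\begin{enumerate}
\item Let $X$ be a normal $\QQ$-factorial projective variety, and let $\mu:X\to\GIT$ be a birational morphism whose exceptional locus is a prime divisor $F$. Then $X$ is determined by $\ord_F$.
\item Let $v$ be monomial with weights $w$ in some formal coordinates at $\cusp$. If $(z_i)$ is another coordinate system with $v(z_i)\ge w_i$, then $v$ is monomial with weights $w$ in the $z_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) An ample divisor on $X$ is a pullback minus a positive multiple of $F$. So $-F$ is $\mu$-ample, and $X=\Proj\bigoplus_m\mu_*\calO(-mF)$.

(2) The monomials in the $z_i$ of weight at least $m$ generate an ideal that is contained in $\{v\ge m\}$ and has the same finite colength.
\end{proof}

\subsection{Local structure at the cusp}
By \cite[Lems.~3.3, 3.4]{CGHL}, a Luna slice at $\cusp$ is the space $V=\CC^6$ of cubics
\begin{equation}\label{E:slice}
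x_0x_1x_2+x_3^3+\sum_{i=0}^2\bigl(a_ix_i^3+b_ix_i^2x_3\bigr).
\end{equation}
The stabilizer in $\mathrm{PGL}_4$ is $G=\TT^2\rtimes S_3$. The torus $\TT^2=\{\lambda_0\lambda_1\lambda_2=1\}$ acts by $(a_i,b_i)\mapsto(\lambda_i^3a_i,\lambda_i^2b_i)$, and $S_3$ permutes the indices. Luna's theorem identifies the completions of $\GIT$ at $\cusp$ and of $V/\!\!/G$ at $0$. Define invariants $B=b_0b_1b_2$, $A=a_0a_1a_2$, and $P,Q$ by
\begin{equation}\label{E:cubic}
\prod_{i=0}^2(a_i^2s+b_i^3t)=A^2s^3+Ps^2t+Qst^2+B^3t^3 .
\end{equation}
The polynomials $B,A,P,Q$ are homogeneous of degrees $3,3,7,8$.

\begin{lem}\label{L:inv}
The ring $\CC[V]^G$ is the polynomial ring $\CC[B,A,P,Q]$.
\end{lem}
\begin{proof}
Grade $\CC[a,b]$ by $\deg a=3$ and $\deg b=2$. Then $\CC[V]^G=\bigoplus_d\bigl(\CC[a,b]_d^{\otimes3}\bigr)^{S_3}$. A non-zero piece $\CC[a,b]_d$ consists of the binary forms of some degree $k$ in $a^2,b^3$, multiplied by a fixed monomial $a^ib^j$ with $i\le1$ and $j\le2$. By the fundamental theorem on symmetric polynomials, the corresponding summand consists of the forms of degree $k$ in the coefficients of \eqref{E:cubic}, multiplied by $A^iB^j$. So $B,A,P,Q$ generate. They are algebraically independent because $\dim V/\!\!/G=4$.
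\end{proof}

Put $\kappa=4/27$. By \cite[\S\S A.2, A.4]{CGHL}, near the origin $D$ and $R$ are the zero sets of
\begin{align*}
\delta&=\prod_i(a_i^2+\kappa b_i^3)=A^2+\kappa P+\kappa^2Q+\kappa^3B^3,\\
\varepsilon&=\prod_{i<j}(a_i^2b_j^3-a_j^2b_i^3)^2=P^2Q^2-4A^2Q^3-4B^3P^3+18A^2B^3PQ-27A^4B^6 .
\end{align*}
Both are reduced equations on $V/\!\!/G$. This is clear for $\delta$. The polynomial $\varepsilon$ is divisible by neither $A$ nor $B$, and it is the pullback of the discriminant of binary cubics under a map that is \'etale where $AB\neq0$.

\begin{pro}\label{P:weights}
In the coordinates $(B,A,P,Q)$, the valuations $\ord_E$ and $\ord_T$ are monomial with weights $\wK$ and $\wT$.
\end{pro}
\begin{proof}
By Kirwan's construction, a positive multiple of $\ord_E$ is the order of vanishing along the closed orbit over $\cusp$. On the slice this is the order at the origin, which gives the first claim.

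For the second, recall from \cite[\S5.1]{CGHL} that
$$K_{\MT}+\tfrac56\wD+\tfrac12\wR+T\quad\text{is the pullback of}\quad K_{\GIT}+\tfrac56D+\tfrac12R,$$
both being five times the Hodge class. The pair on the left is the quotient, by a finite group, of a smooth toroidal compactification with its smooth boundary. It is therefore plt \cite[Prop.~5.20]{KM}. Hence $T$ is the only divisor with log discrepancy $0$ for the pair on the right. Now $\delta$ and $\varepsilon$ are homogeneous of degrees $6$ and $24$ for the weights $\wT$. So the divisor $F_{\wT}$ has log discrepancy $17-\frac56\cdot6-\frac12\cdot24=0$, and it equals $T$.
\end{proof}

\subsection{Global coordinates}
We now relate Salmon's invariants to $B,A,P,Q$. Write $O(n)$ for an invariant power series vanishing to order at least $n$ at $0\in V$. The monomials of degree at most $8$ on $V$ are
\begin{equation}\label{E:monomials}
1;\qquad A,\ B;\qquad A^2,\ AB,\ B^2;\qquad P;\qquad Q,
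\end{equation}
of degrees $0,3,6,7,8$. The next lemma is proved in \S\ref{A:exp}.

\begin{lem}\label{L:exp}
There are constants $c_1,\dots,c_5$ with $c_1c_2c_3c_4\ne0$ such that
$$J/I_8^2=c_1A+c_2B+O(6),\qquad I_{24}/I_8^3=c_3B+O(6),\qquad I_{40}/I_8^5=c_4B^2+c_5Q+O(9).$$
\end{lem}

\begin{pro}\label{P:coords}
There are elements $y_k\in S_k$, for $1\le k\le 6$, such that $S=\CC[y_1,\dots,y_5]$ and
\begin{equation}\label{E:rel}
y_3^2=y_1^2y_4+y_1y_5+y_6,
\end{equation}
and such that the functions $z_k=y_k/y_1^k$ have the following properties.
\begin{enumerate}
\item In the coordinates $(z_2,z_3,z_4,z_5)$, the valuation $\ord_T$ is monomial with weights $\wT$.
\item In the coordinates $(z_2,z_3,z_5,z_6)$, the valuations $\ord_E$ and $\ord_T$ are monomial with weights $\wK$ and $\wT$.
\end{enumerate}
\end{pro}
\begin{proof}
Take $y_1=I_8$ and $y_2=J$. Let $y_4$ be the scalar multiple of $I_{\mathrm{disc}}$ with $z_4=\delta\cdot(1+O(3))$, and put
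$$y_3=\frac{c_3y_1y_2-c_2I_{24}}{c_1c_3},\qquad
y_5=\frac{c_2^2I_{40}-c_4\,(y_1y_2^2-2c_1y_2y_3+c_1^2y_1y_4)}{c_1^2c_4}.$$
These five elements generate $S$ because $c_2\neq0$. Define $y_6$ by \eqref{E:rel}. Then both quadruples in the statement are coordinates on $\{y_1\ne0\}\cong\CC^4$, centered at $\cusp$. Lemma~\ref{L:exp} gives
$$z_2=O(3),\quad z_3=A+O(6),\quad z_4=A^2+\kappa P+O(8),\quad z_5=-\kappa P+O(8),\quad z_6=O(8).$$
So $z_2,z_3,z_5,z_6$ have $\ord_E$ at least $3,3,7,8$.

The only non-constant monomials of $\wT$-weight less than $6$ are $B,A,B^2,AB$, of weights $2,3,4,5$. None of them occurs in $z_4$, $z_5$ or $z_6$, and $B$ does not occur in $z_3$. So $z_2,\dots,z_6$ have $\ord_T$ at least $2,3,6,6,6$. Now apply Proposition~\ref{P:weights} and Lemma~\ref{L:val}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{T:models}}
The description as weighted blowups follows from Proposition~\ref{P:coords}(2) and Lemma~\ref{L:val}(1). In particular $H\cdot E=0$, $H\cdot T=0$, and
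\begin{equation}\label{E:numbers}
K_{\MK}=-15H+20E,\quad K_{\MT}=-15H+16T,\quad H^4=\tfrac1{120},\quad E^4=-\tfrac1{504},\quad T^4=-\tfrac1{216}.
\end{equation}
As in \cite[Prop.~2.3]{CGH}, it follows that
\begin{equation}\label{E:K4}
0<K_{\MK}^4=\frac{52625}{504}<K_{\MT}^4=\frac{25589}{216}.
\end{equation}

(1) The homogeneous coordinates $y_1,\dots,y_5$ define a toric structure on $\GIT$ for which $\cusp$ is a fixed point. By Proposition~\ref{P:coords}(1), $\MT$ is the toric blowup of this point with weights $\wT$.

(2) The class group of $\MK$ is $\ZZ H\oplus\ZZ E$, and
$$H^0(\MK,kH-mE)=\{s\in S_k:\ \ord_E(s/y_1^k)\ge m\}.$$
By \eqref{E:rel}, the monomials $y_1^{n_1}\cdots y_6^{n_6}$ of degree $k$ with $n_3\le1$ form a basis of $S_k$. The $\wK$-initial form of $z_4=z_3^2-z_5-z_6$ is $z_3^2$. So such a monomial, divided by $y_1^k$, has initial form $z_2^{n_2}z_3^{n_3+2n_4}z_5^{n_5}z_6^{n_6}$. For fixed $k$ these initial forms are distinct, and no cancellation can occur among them. Hence $H^0(kH-mE)$ has as a basis those monomials for which
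$$j=3n_2+3n_3+6n_4+7n_5+8n_6-m\ \ge\ 0 .$$
Multiplying each by $e^j$ gives exactly the monomial basis of the degree $kH-mE$ part of the stated ring. This identifies the Cox ring. It is singular, whereas the Cox ring of a complete toric variety is a polynomial ring \cite[Ch.~5]{CLS}.

(3) The following elements of the Cox ring are sections of positive multiples of $3H-4E$:
$$y_6,\qquad y_2^3e,\quad y_4^3e^2,\quad y_5^3e,\qquad y_1y_2^4,\quad y_1y_4^2,\quad y_1y_5^4 .$$
Since $y_1$ and $e$ have no common zero, a common zero of these sections satisfies $y_2=y_4=y_5=y_6=0$, and then also $y_3=0$. There is no such point outside $E$, because in $\GIT$ these equations define $\cusp$. There is none on $E\cong\PP(3,3,7,8)$, where $y_2,y_3,y_5,y_6$ are homogeneous coordinates. So $-K_{\MK}$ is semi-ample, and it is big by \eqref{E:K4}.

By the same argument, $y_6$ has no zero on the strict transform of the curve $\{y_2=y_4=y_5=0\}$. Thus $3H-4E$ has degree zero on that curve. Both $H$ and $3H-4E$ are therefore nef and not ample, and they span the nef cone. \qed

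\section{Proof of the $K$-incomparability}\label{S:K}

\subsection{The coarse spaces}
The two invariants used here are the singularities and the volume of $-K$.

\begin{lem}\label{L:two}
The variety $\MK$ has canonical singularities and $\MT$ does not. On the other hand, $\vol(-K_{\MK})<\vol(-K_{\MT})$.
\end{lem}
\begin{proof}
Outside $E$, the variety $\MK$ is canonical by \cite[Lem.~3.1]{CGHL}. Along $E$ it is covered by cyclic quotients of types
$$\tfrac13(-1,0,1,2),\qquad \tfrac17(-1,3,3,1),\qquad \tfrac18(-1,3,3,-1),$$
none of which contains a reflection. The first two have both $1$ and $-1$ among their weights, so all their non-trivial elements have age at least $1$. The ages for the third are $\frac52,3,\frac32,2,\frac52,1,\frac32$. By the Reid--Tai criterion $\MK$ is canonical. The variety $\MT$ has a chart of type $\frac13(-1,2,6,6)$. This is the product of $\CC^2$ with the surface singularity $\frac13(1,1)$, which has discrepancy $-\frac13$.

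By Theorem~\ref{T:models}(3), $\vol(-K_{\MK})=K_{\MK}^4$. The codimension of $H^0(-mK_{\MT})$ in $S_{15m}$ is at most the number of monomials of $\wT$-weight less than $16m$. Hence
$$\vol(-K_{\MT})\ge\frac{15^4}{120}-\frac{16^4}{216}=K_{\MT}^4,$$
and we conclude by \eqref{E:K4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:K}(1)]
Adding a pseudo-effective class does not decrease volume. So if $h^*K_{\MT}-g^*K_{\MK}$ were pseudo-effective, we would have $\vol(-K_{\MK})\ge\vol(-K_{\MT})$, contrary to Lemma~\ref{L:two}.

For the other direction, write $K_Z=g^*K_{\MK}+N_g=h^*K_{\MT}+N_h$, where $N_g$ is $g$-exceptional and $N_h$ is $h$-exceptional. By Lemma~\ref{L:two}, $N_g$ is effective, while some prime divisor $F$ has coefficient $-\gamma<0$ in $N_h$. If $g^*K_{\MK}-h^*K_{\MT}=N_h-N_g$ is pseudo-effective, then so is $N_h$.

But a pseudo-effective exceptional divisor is effective. This is well known (cf.~\cite{KL}), and the argument is short. Let $L$ be ample on $\MT$ and let $\eta>0$ be rational. Then $N_h+\eta h^*L$ is big, so it is $\QQ$-linearly equivalent to an effective divisor $N$. We have $N=N_h+h^*h_*N$. Thus $\eta^{-1}h_*N\sim_\QQ L$ is effective and has order at least $\gamma/\eta$ along $F$. For small $\eta$ this is impossible, as one sees by intersecting with the cube of an ample divisor on $Z$.
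\end{proof}

\begin{rem}
A birational contraction between $\QQ$-factorial projective varieties of equal Picard number is an isomorphism in codimension one, and so preserves $\vol(-K)$. Hence neither compactification is obtained from the other by running a minimal model program for any divisor.
\end{rem}

\subsection{The moduli stacks}
Here we count divisors of small log discrepancy, in the spirit of Shokurov's difficulty. For $X=\MK$ or $\MT$, let $\ld_X(F)$ be the log discrepancy of a divisor $F$ with respect to $(X,\frac12\wR)$. Let $n_X(s)$ be the number of exceptional divisors $F$ over $X$ with $\ld_X(F)\le s$.

We use the relation between ages and discrepancies due to Ito and Reid \cite{IR}, in the following form. A \emph{sector} of a smooth Deligne--Mumford stack is a connected component of its inertia stack. Its \emph{age} is $\sum\xi_i$, where $e^{2\pi i\xi_i}$, with $0\le\xi_i<1$, are the eigenvalues of the automorphism on the tangent space.

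\begin{lem}\label{L:age}
Let $\calX$ be a smooth separated Deligne--Mumford stack with trivial generic stabilizer. Let $X$ be its coarse space, and let $\Delta$ be the branch divisor, weighted so that $K_X+\Delta$ pulls back to $K_\calX$. To every exceptional divisor $F$ over $X$ one can attach a sector, whose image contains the center of $F$, such that:
\begin{enumerate}
\item the log discrepancy of $F$ for $(X,\Delta)$ exceeds the age by a non-negative integer, which is at least $2$ for the identity sector;
\item for each sector, this integer is $0$ for at most one $F$, and the center of that $F$ is the image of the sector.
\end{enumerate}
\end{lem}
\begin{proof}
\'Etale locally, $\calX$ is the quotient of a smooth variety $W$ by a finite group. Choose a divisor $F'$ over $W$ lying above $F$, with ramification index $r$. Its inertia group has a generator $\gamma$ that multiplies a uniformizer by $e^{2\pi i/r}$. This element fixes the center of $F'$ pointwise, and so defines a sector. The log discrepancy of $F$ is $\ell/r$, where $\ell$ is the log discrepancy of $F'$ over $W$. If $\gamma=1$, then $r=1$ and $\ell\ge2$.

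Take coordinates $u_i$ at a general point of the center of $F'$, with $\gamma^*u_i=e^{2\pi i\xi_i}u_i$. The action of $\gamma$ on the $u_i$ and on $\bigwedge du_i$ shows that $\ord_{F'}(u_i)\equiv r\xi_i$ and $\ell\equiv r\sum\xi_i$ modulo $r$. The pair $(W,\{\prod u_i=0\})$ is log canonical, so
$$\ell\ge\sum\ord_{F'}(u_i)\ge r\sum\xi_i .$$
This proves (1). If equality holds, then $F'$ is a log canonical place of a normal crossing pair. It is then the monomial valuation with weights $r\xi_i$, which gives (2).
\end{proof}

The following count is carried out in \S\ref{A:count}.

\begin{lem}\label{L:count}
Consider the exceptional divisors over $X$ whose center lies over $\cusp$.
\begin{enumerate}
\item For $X=\MT$, at least one has $\ld_X\le\frac23$, and at most two have $\ld_X\le\frac87$.
\item For $X=\MK$, none has $\ld_X\le\frac23$, and the number with $\ld_X\le\frac87$ is finite and at least three.
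\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{T:K}(2)]
Divisors whose center does not lie over $\cusp$ contribute equally to $n_{\MK}(s)$ and $n_{\MT}(s)$. We claim that this contribution is finite for $s\le\frac87$.

The space $\GIT\setminus\{\cusp\}$ is the quotient of the smooth space of marked stable cubics by $W(E_6)$, with branching of order two along $D$ and $R$ \cite[Thm.~4.6]{CGHL}. Elements of $W(E_6)$ have order at most $12$. So every non-identity sector of the quotient stack has age at least $\frac16$: it is either a reflection of order two, or has two eigenvalues different from $1$. Since $1+\frac16>\frac87$, Lemma~\ref{L:age} shows that only finitely many exceptional divisors have log discrepancy at most $\frac87$ for the boundary $\frac12D+\frac12R$. Removing $\frac12D$ does not decrease log discrepancies, and the claim follows.

By Lemma~\ref{L:count}, we now have inequalities between finite numbers
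\begin{equation}\label{E:opposite}
n_{\MK}(\tfrac23)<n_{\MT}(\tfrac23),\qquad n_{\MK}(\tfrac87)>n_{\MT}(\tfrac87).
\end{equation}

Identify the two function fields through $g$ and $h$. The divisor in the theorem has coefficient $\ld_{\MT}(F)-\ld_{\MK}(F)$ along $F$. Suppose that it or its negative is effective. Pullbacks of effective divisors are effective, so we may name the two spaces $X$ and $Y$ in such a way that $\ld_X(F)\le\ld_Y(F)$ for every divisor $F$ over $Z$.

Exactly $n_X(\frac23)+1$ divisors have $\ld_X\le\frac23$, the non-exceptional one being $\wR$, and likewise for $Y$. Hence $n_X(\frac23)\ge n_Y(\frac23)$.

Next, blow up $Z$ until it contains all divisors counted by $n_X(\frac87)$ or $n_Y(\frac87)$. Each of $g$ and $h$ contracts $\rho(Z)-2$ prime divisors. So exactly $\rho(Z)-2-n_X(\frac87)$ prime divisors on $Z$ have $\ld_X>\frac87$, and likewise for $Y$. Hence $n_X(\frac87)\ge n_Y(\frac87)$. The two inequalities together contradict \eqref{E:opposite}.
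\end{proof}

\begin{rem}\label{R:23}
We have $\ord_E\varepsilon=30$ and $\ord_T\varepsilon=24$. Writing $\mu$ for either blowup,
\begin{equation}\label{E:beta}
\begin{aligned}
K_{\MK}+\beta\wR&=\mu^*(K_{\GIT}+\beta R)+10(2-3\beta)E,\\
K_{\MT}+\beta\wR&=\mu^*(K_{\GIT}+\beta R)+8(2-3\beta)T .
\end{aligned}
\end{equation}
For $\beta=\frac23$ the map $f$ is therefore crepant. For every other $\beta$ the fourth powers of these two classes differ, so the pairs are not $K$-equivalent.
\end{rem}

\section{Proof of the derived incomparability}\label{S:D}

A fully faithful functor preserves the Euler form $\chi$. It therefore cannot decrease the positive or the negative index of inertia of the symmetric form $\chi(x,y)+\chi(y,x)$ on the Grothendieck group. The first assertion of Theorem~\ref{T:D} is thus a consequence of the next proposition. Its proof follows the classical method of Hermite and Hurwitz, which reads off a signature from the poles of a rational function.

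\begin{pro}\label{P:inertia}
The symmetrized Euler form has indices of inertia $(20,10)$ for the canonical stack of $\MK$, and $(18,12)$ for the canonical stack of $\MT$.
\end{pro}
\begin{proof}
Let $w$ be $\wK$ or $\wT$. The canonical stack $\calX$ is the stack-theoretic $w$-blowup of the weighted projective stack $\PP(1,2,3,4,5)$ at $\cusp$. Its exceptional divisor $F$ is the stack $\PP(w)$, with $\calO(-F)|_F=\calO(1)$. The Grothendieck group of a weighted projective stack is generated by the sheaves $\calO(n)$. By the localization sequence, that of $\calX$ is generated by the line bundles $\calO(aH-mF)$.

Write $\chi_q(n)=\chi(\PP(q),\calO(n))$, a quasi-polynomial in $n$. We have
$$\chi\bigl(\calX,\calO(aH-mF)\bigr)=\chi_{(1,2,3,4,5)}(a)-\chi_{(1,w)}(m-1).$$
Indeed, this holds for $m=0$ because quotient singularities are rational, and both sides drop by $\chi_w(m)$ when $m$ is replaced by $m+1$. So the symmetrized form on the generators is
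\begin{equation}\label{E:kernel}
\varphi_0(a-a')-\varphi_w(m-m'),
\end{equation}
where
$$\varphi_0(n)=\chi_{(1,2,3,4,5)}(n)+\chi_{(1,2,3,4,5)}(-n),\qquad \varphi_w(n)=\chi_{(1,w)}(n-1)+\chi_{(1,w)}(-n-1).$$
Using Serre duality, and setting $t=e^{2i\theta}$, we find
\begin{align*}
\sum_{n\ge0}\varphi_0(n)t^n&=1+\frac{1+t^{15}}{\prod_{j=1}^5(1-t^j)}=1+\frac i{16}\psi_0(\theta),&
\psi_0&=\frac{\cos15\theta}{\prod_{j=1}^5\sin j\theta},\\
\sum_{n\ge0}\varphi_w(n)t^n&=\frac{t+t^{|w|}}{(1-t)\prod_j(1-t^{w_j})}=\frac i{16}\psi_w(\theta),&
\psi_w&=\frac{\cos(|w|-1)\theta}{\sin\theta\,\prod_j\sin w_j\theta}.
\end{align*}

Regard \eqref{E:kernel} as a Hermitian form on $\CC[\ZZ^2]$, and expand each $\varphi$ as $\sum_\zeta p_\zeta(n)\zeta^{-n}$, with $\zeta$ a root of unity and $p_\zeta$ a polynomial. This splits the form into Hermitian summands indexed by characters of $\ZZ^2$. Distinct products of a character and a monomial are linearly independent functions on $\ZZ^2$. Hence the indices of inertia of the summands add up.

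Let $\zeta=e^{2i\theta_0}\ne1$, and let $p_\zeta$ have leading term $\gamma n^d$. The coefficient matrix of $p_\zeta(n-n')$ is anti-triangular of size $d+1$, with non-zero anti-diagonal entries. It is therefore non-degenerate, with the inertia of its anti-diagonal part. Its signature is $0$ for odd $d$, and is the sign of $(-1)^{d/2}\gamma$ for even $d$. Near $\theta_0$ the generating function has leading term $\gamma\,d!\,(-2i(\theta-\theta_0))^{-d-1}$. We obtain the following rule for the form defined by $\varphi$. A pole of $\psi$ of order $r$ in $(0,\pi)$ contributes $r$ to the rank. It contributes $0$ to the signature if $r$ is even, and the sign of its leading Laurent coefficient if $r$ is odd. The poles, listed by $\theta/\pi$, are:
$$
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
&\text{order }2&\text{odd order, positive}&\text{odd order, negative}&\text{inertia}\\\hline
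\psi_0&&\frac15,\frac14,\frac13,\frac25,\frac12,\frac35,\frac23,\frac34,\frac45\ \text{(simple)}&&(9,0)\\
\psi_{\wK}&\frac13,\frac23&\frac14,\frac27,\frac57,\frac34\ \text{(simple)}&\frac17,\frac37,\frac12,\frac47,\frac67\ \text{(simple)}&(6,7)\\
\psi_{\wT}&\frac16,\frac56&\frac13,\frac12,\frac23\ \text{(triple)}&&(8,5)
\end{array}
$$

The summand of the trivial character is $p(a-a')-p'(m-m')$, where $p$ and $p'$ are quartics with positive leading coefficients $\gamma$ and $\gamma'$. It involves the eight functions
$$1;\qquad a,\ m;\qquad a^2,\ m^2;\qquad a^3,\ m^3;\qquad \gamma a^4-\gamma'm^4 .$$
Its matrix is block anti-triangular with invertible anti-diagonal blocks, and the middle block is $\operatorname{diag}(6\gamma,-6\gamma')$. So its inertia is $(4,4)$.

Since $\varphi_w$ enters \eqref{E:kernel} with a minus sign, the totals are
$$(4,4)+(9,0)+(7,6)=(20,10)\qquad\text{and}\qquad(4,4)+(9,0)+(5,8)=(18,12).\qedhere$$
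\end{proof}

For the second assertion we need the cohomology rings. Both spaces have no odd cohomology, and even Betti numbers $1,2,2,2,1$ \cite[\S8]{CGHL}. With $F=E$ or $T$, it follows from \eqref{E:numbers} that
\begin{equation}\label{E:ring}
H^*(X,\QQ)=\QQ[H,F]\big/\bigl(HF,\ 120H^4+N_XF^4\bigr),\qquad N_{\MK}=504,\quad N_{\MT}=216;
\end{equation}
compare \cite[Thm.~2.2]{CGH}.

\begin{proof}[End of the proof of Theorem~\ref{T:D}]
By Riemann--Roch \cite[Ch.~18]{Ful} and Poincar\'e duality, the Euler form on perfect complexes is induced, through $\ch$, by the non-degenerate form
$$\chi(x,y)=\int_Xx^\vee y\,\tau,\qquad \tau=1-\tfrac12K_X+\cdots,$$
on the $8$-dimensional space $H^*(X,\QQ)$. Here $x\mapsto x^\vee$ is $(-1)^k$ on $H^{2k}$. By \eqref{E:ring}, this space has a basis of Chern characters of line bundles. A fully faithful functor sends these bundles to objects with the same invertible Gram matrix. So it yields a rational isometry between the two forms.

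The operator $\Sigma$ defined by $\chi(x,y)=\chi(y,\Sigma x)$ is multiplication by $\tau^\vee/\tau=1+K_X+\cdots$. Thus $\chi(x,(\Sigma-1)^4x)=x_0^2K_X^4$, where $x_0\in\QQ$ is the degree zero part of $x$. An isometry therefore forces $K_{\MK}^4/K_{\MT}^4$ to be a rational square. By \eqref{E:K4}, this ratio has $5$-adic valuation $3$.
\end{proof}

\section{Maps between the compactifications}\label{S:maps}

We first determine exactly where the period map fails to extend.

\begin{pro}
The indeterminacy locus of $f$ is the surface $E\cap\wD$. That of $f^{-1}$ is the plane $\{z_2=0\}$ in $T\cong\PP(2,3,6,6)\cong\PP^3$.
\end{pro}
\begin{proof}
Over $\{y_1\ne0\}$ both maps are toric in the coordinates $(z_2,z_3,z_5,z_6)$. A toric birational map is defined along the orbit of a cone if and only if that cone lies in a cone of the target. The maximal cones of the $w$-blowup are the sets $\sigma_i$ of non-negative vectors $n$ for which $n_i/w_i$ is minimal. The cone $\sigma_i$ contains every standard basis vector except the $i$-th.

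The ratios $\wK_i/\wT_i$ are $\frac32,1,\frac76,\frac43$. So the ray of $E$ is interior to the cone of $\MT$ indexed by $z_3$, and the ray of $T$ is interior to the cone of $\MK$ indexed by $z_2$. The indeterminacy loci are therefore $\{z_3=0\}\subset E$ and $\{z_2=0\}\subset T$. On $E$ the relation of the Cox ring reads $y_3^2=y_1^2y_4$, so the first locus is $E\cap\wD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:maps}(1)]
Let $\phi:X\to Y$ be continuous, where $\{X,Y\}=\{\MK,\MT\}$. Write $\phi^*H=\alpha H+\beta F$ and $\phi^*F=\alpha'H+\beta'F$, with rational coefficients. The relations \eqref{E:ring} give $\alpha\alpha'=\beta\beta'=0$ and
$$\alpha^4+\frac{N_Y}{120}\,\alpha'^4=\frac{120}{N_X}\,\beta^4+\frac{N_Y}{N_X}\,\beta'^4 .$$
Each side has at most one non-zero term. Unless all four coefficients vanish, one of
$$\frac{120}{N_X}\in\Bigl\{\frac5{21},\frac59\Bigr\},\qquad \frac{N_Y}{N_X}\in\Bigl\{\frac37,\frac73\Bigr\},\qquad \frac{120^2}{N_XN_Y}=\frac{25}{189}$$
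is a rational fourth power, which is false. So $\phi^*$ vanishes on $H^2$, and hence in all positive degrees. A morphism that pulls back an ample class to zero contracts every curve, and so is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:maps}(2)]
Suppose that $\MK$ is such a toroidal compactification, and let $F$ be a boundary component. Then $F$ is contracted to a point of the Baily--Borel compactification, and $F=Y/\Gamma$ for an abelian threefold $Y$ and a finite group $\Gamma$ acting faithfully (see \cite[\S4.1]{CGHL}). Let $L=\alpha H+\beta E$ be the pullback of an ample class from the Baily--Borel compactification. Since $L$ is big, $\alpha>0$. From $0=L\cdot F\cdot H^2=\alpha F\cdot H^3$ we get $F=E$.

Now $E\cong\PP(3,3,7,8)$ has a singular point of type $\frac17(3,3,1)$. Let $\Gamma_0$ be the stabilizer of a point of $Y$ above it. This group acts faithfully on the tangent space $\CC^3$ and on the lattice $\Lambda=H_1(Y,\ZZ)\subset\CC^3$. Let $N\lhd\Gamma_0$ be the subgroup generated by complex reflections. By the theorems of Chevalley--Shephard--Todd and Prill \cite{Pri}, $\Gamma_0/N$ is cyclic of order $7$ and acts on $\CC^3/N\cong\CC^3$ with type $\frac17(3,3,1)$. By Minkowski's bound, the order of a finite subgroup of $\mathrm{GL}_6(\ZZ)$ is not divisible by $49$. So $|N|$ is prime to $7$.

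Choose $\gamma\in\Gamma_0$ of order $7$. It makes $\Lambda_\QQ$ a one-dimensional vector space over $\QQ(\zeta_7)$. In particular it has three distinct eigenvalues on $\CC^3$, unlike a generator of $\frac17(3,3,1)$. It is therefore enough to show that $N$ is trivial.

Let $N'\subseteq N$ be an abelian subgroup normalized by $\gamma$. It has at most three weight spaces in $\CC^3$, so $\gamma$ preserves each of them and commutes with $N'$. Thus $N'$ consists of roots of unity in $\QQ(\zeta_7)$ of order prime to $7$, and $N'\subseteq\{\pm1\}$.

For each prime dividing $|N|$, the number of Sylow subgroups of $N$ is prime to $7$, so $\gamma$ normalizes one of them. Applying the previous paragraph to its center, we see that $N$ is a $2$-group. Its representation $\CC^3$ then has a one-dimensional summand, so $[N,N]$ fixes a non-zero subspace of $\Lambda_\QQ$. This subspace is $\gamma$-invariant, and hence is all of $\Lambda_\QQ$. So $N$ is abelian, and $N\subseteq\{\pm1\}$. As $-1$ is not a reflection, $N$ is trivial.
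\end{proof}

\appendix

\section{Computations in the Luna slice}

\subsection{Proof of Lemma~\ref{L:exp}}\label{A:exp}
For a cubic in Sylvester form $\sum_{j=0}^4\nu_jL_j^3$, with $\sum L_j=0$, Salmon's formulas \cite[\S1]{DvG} read
$$(I_8:I_{16}:I_{24}:I_{32}:I_{40})=(\sigma_4^2-4\sigma_3\sigma_5:\sigma_1\sigma_5^3:\sigma_4\sigma_5^4:\sigma_2\sigma_5^6:\sigma_5^8),$$
where the $\sigma_i$ are the elementary symmetric functions of the $\nu_j$. We first apply them to the cubics
\begin{equation}\label{E:normal}
X^3+Y^3+6XYW+\alpha W^3+\beta W^2Z+\gamma Z^3 .
\end{equation}
Up to rescaling $Z$, such a cubic depends only on $r=(1-\alpha)/9$ and $q=-\beta^3/(3^7\gamma)$. Put $k=r^2-4q$. We claim that, as rational maps to $\PP(1,2,3,5)$,
\begin{equation}\label{E:salmon}
(I_8:I_{16}:I_{24}:I_{40})=\bigl(1-6r-3k:\ 3q+rk:\ q(r+3k):\ q^2k\bigr).
\end{equation}

Let $\omega=e^{2\pi i/3}$, and take
$$L_j=\tfrac13(W+\omega^jX+\omega^{2j}Y)\quad(j=0,1,2),\qquad L_3=Z+\frac{tW}{s-t},\qquad L_4=-Z-\frac{sW}{s-t}.$$
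Write $m=st$, $n=s+t$ and $d=(s-t)^2$. Then $9(L_0^3+L_1^3+L_2^3+sL_3^3+tL_4^3)$ is the cubic \eqref{E:normal} with $\alpha=1-9mn/d$, $\beta=-27m/(s-t)$ and $\gamma=9(s-t)$. Hence
$$r=mn/d,\qquad q=m^3/d^2,\qquad k=m^2/d,$$
and a general pair $(r,q)$ arises in this way. For $\nu=(1,1,1,s,t)$ we have
$$\sigma_1=3+n,\qquad\sigma_3=1+3n+3m,\qquad\sigma_4=n+3m,\qquad\sigma_5=m .$$
Substituting, and dividing $I_{8j}$ by $d^j$, gives \eqref{E:salmon}. In the normalization of \eqref{E:salmon},
\begin{equation}\label{E:J}
J=(1-r)^3(1-9r)+q\,(144q-72r^2+112r-168).
\end{equation}

Now restrict the slice \eqref{E:slice} to the plane $a_i=a$, $b_i=b$. The substitution $x_j=W+\omega^jX+\omega^{2j}Y$ for $j\le 2$, and $x_3=Z$, turns the cubic into
$$(1+3a)(X^3+Y^3+W^3)+XY\bigl((18a-3)W+6bZ\bigr)+3bW^2Z+Z^3 .$$
We work over $\CC[[a,b]]$. Replacing $W$ by $W+2bZ/(1-6a)$ gives
$$(1+3a)(X^3+Y^3+W^3)+(18a-3)XYW+\frac{9b}{1-6a}W^2Z+g_2WZ^2+g_3Z^3,$$
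where $b^2$ divides $g_2$ and $g_3$ is a unit. Completing the cube in $Z$ changes the coefficients of $W^3$ and $W^2Z$ only by multiples of $b^3$. After dividing by $1+3a$ and rescaling $W$, we reach the form \eqref{E:normal} with
$$\alpha\equiv-8\Bigl(\frac{1+3a}{1-6a}\Bigr)^3\pmod{b^3},\qquad \beta=b\cdot\text{unit},\qquad\gamma=\text{unit}.$$
Thus $r=1+24a+(\text{higher order terms})$ and $q=b^3\cdot\text{unit}$.

By \eqref{E:salmon}, on this plane $I_{24}/I_8^3=b^3\cdot\text{unit}$ and $I_{40}/I_8^5=b^6\cdot\text{unit}$. The last bracket in \eqref{E:J} equals $-128$ at the origin, so the leading form of $J/I_8^2$ is $c_1a^3+c_2b^3$ with $c_1c_2\ne0$. Finally, the monomials \eqref{E:monomials} restrict to
$$1;\qquad a^3,\ b^3;\qquad a^6,\ a^3b^3,\ b^6;\qquad 3a^4b^3;\qquad 3a^2b^6 .$$
These are linearly independent, so the restriction to the plane determines an invariant series modulo $O(9)$. Only $B^2$ and $Q$ restrict to multiples of $b^6$. The lemma follows. \qed

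\subsection{Proof of Lemma~\ref{L:count}}\label{A:count}
The divisors centered at $\cusp$, and their log discrepancies, depend only on the completion at $\cusp$. We may therefore replace $\GIT$ by $V/\!\!/G=\CC^4$, with coordinates $(B,A,P,Q)$.

\emph{Lower bounds.} By \eqref{E:min} and \eqref{E:beta}, a monomial divisor $F_n$ has
$$\ld_{\MK}(F_n)=|n|-\tfrac12\ord_{F_n}\varepsilon-5\min_i\frac{n_i}{\wK_i},\qquad
\ld_{\MT}(F_n)=|n|-\tfrac12\ord_{F_n}\varepsilon-4\min_i\frac{n_i}{\wT_i}.$$
For $n=(1,1,2,2)$, $(1,1,2,3)$, $(2,2,4,5)$, the orders of $\varepsilon$ are $8,9,18$. The values of $\ld_{\MK}$ are then $\frac34,\frac{15}{14},\frac87$. For the first of these divisors, $\ld_{\MT}=\frac23$.

\emph{Local stacks.} Let $U\subset V$ be the set where $(a_i,b_i)\ne(0,0)$ for each $i$. By \eqref{E:cubic}, $U$ is the preimage of $\CC^4\setminus\{0\}$, and $G$ acts on it with finite stabilizers. Let $\widehat G$ be one of the following groups, acting on $U\times\CC$:
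\begin{align*}
\text{for }\MK:&\quad(\CC^*\times\TT^2)\rtimes S_3,&(a_i,b_i,u)&\mapsto(\tau\lambda_i^3a_i,\ \tau\lambda_i^2b_i,\ \tau^{-1}u);\\
\text{for }\MT:&\quad(\CC^*)^3\rtimes S_3,&(a_i,b_i,u)&\mapsto(\lambda_i^3a_i,\ \lambda_i^2b_i,\ (\lambda_0\lambda_1\lambda_2)^{-1}u).
\end{align*}
The first is Kirwan's construction, and the second action also appears in \cite[\S4]{Chu}. In both cases $\widehat G/G=\CC^*$ acts on $(\CC^4\setminus\{0\})\times\CC$ with weights $(w,-1)$. So the smooth stack $[(U\times\CC)/\widehat G]$ has the $w$-blowup as its coarse space. It has trivial generic stabilizer along $u=0$, and it equals $[U/G]$ where $u\neq0$. Its branch divisor is therefore $\frac12\wR$ \cite[\S A.2]{CGHL}, and Lemma~\ref{L:age} applies.

Let $\gamma\in\widehat G$ fix a point with $u=0$, and let $\sigma\in S_3$ be its image. Suppose that $\gamma$ multiplies $u$ by $e^{2\pi i\eta}$, with $0\le\eta<1$. For a cycle $C$ of $\sigma$, of length $k$, write $\prod_{j\in C}\lambda_j=e^{2\pi i\theta_C}$. On the coordinates $a_j$ and $b_j$ with $j\in C$, the eigenvalues of $\gamma$ are the $k$-th roots of
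$$\mu_a=\tau^ke^{6\pi i\theta_C}\qquad\text{and}\qquad\mu_b=\tau^ke^{4\pi i\theta_C},$$
where $\tau=1$ in the toroidal case. Since $\gamma$ fixes a point of $U$, either $\mu_a=1$ (type $a$) or $\mu_b=1$ (type $b$). Write the other number as $e^{2\pi i\xi_C}$, with $0\le\xi_C<1$. Then $\xi_C\equiv-\theta_C$ in type $a$ and $\xi_C\equiv\theta_C$ in type $b$; all congruences are modulo $\ZZ$.

The tangent space of the stack is the quotient of $V\oplus\CC$ by the Lie algebra of $\widehat G$, which is the permutation representation of $S_3$. This removes one full set of $k$-th roots of unity for each cycle. Hence
\begin{equation}\label{E:agefor}
\age(\gamma)=\eta+\sum_C\Bigl(\xi_C+\frac{|C|-1}2\Bigr).
\end{equation}

If $\tau=1$, then $\xi_C\in\{0,\frac13,\frac12,\frac23\}$. So an element $\gamma\ne1$ with $\eta=0$ has age at least $\frac13$. We show below that the age is at least $\frac23$ when $\eta\ne0$. By Lemma~\ref{L:age}, an exceptional divisor centered in $\{u=0\}$ with $\ld_X\le\frac87$ then has $\ld_X$ equal to the age of its sector, and is determined by that sector. Moreover the sector lies in $\{u=0\}$, so that $\eta\ne0$. This gives finiteness, and it remains to examine the elements with $\eta\neq0$.

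\emph{The toroidal case.} Here $\xi_C\equiv-\theta_C$ in both types. So $\eta$ is the fractional part of $\xi=\sum\xi_C$, and $\xi$ is a non-integral element of $\frac16\ZZ$ with $\xi\ge\frac13$. The sum $\xi+\eta$ is $\frac23$ for $\xi=\frac13$, is $1$ for $\xi=\frac12$, and is at least $\frac43$ otherwise. Since $\frac23+\frac12>\frac87$, an age of at most $\frac87$ forces $\sigma=1$. Up to permutation, $\lambda$ is then $(e^{-2\pi i/3},1,1)$ or $(-1,1,1)$. Each of these elements has a connected fixed locus, so there are exactly two such sectors. This proves (1).

\emph{The Kirwan case.} Here $\sum\theta_C\equiv0$. A cycle of length $k$ has $3\theta_C\equiv k\eta$ in type $a$, and $2\theta_C\equiv k\eta$ in type $b$. For $k=1$ this gives
$$\xi_C\ge\frac{1-\eta}3\ \text{ in type }a,\qquad \xi_C\in\Bigl\{\frac\eta2,\frac{1+\eta}2\Bigr\}\ \text{ in type }b.$$
Suppose that $\eta\ne0$ and $\age(\gamma)\le\frac23$. By \eqref{E:agefor}, $\sigma$ is not a $3$-cycle.

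If $\sigma$ is a transposition, its cycle $C$ of length one has $\eta+\xi_C\le\frac16$, and so is of type $b$. Put $\theta=\theta_C$, so that $\eta\equiv2\theta$. The other cycle gives $-3\theta\equiv4\theta$ or $-2\theta\equiv4\theta$. Hence $\theta$ lies in $\frac17\ZZ$ or $\frac16\ZZ$, and $\eta+\xi_C\ge\frac27$, a contradiction.

So $\sigma=1$. If at least two cycles have type $a$, the age is at least $\eta+\frac23(1-\eta)>\frac23$. If none has type $a$, then $3\eta\equiv2\sum\theta_C\equiv0$, and the age is at least $\frac52\eta\ge\frac56$. Suppose finally that only the cycle $\{0\}$ has type $a$. Then $\eta+\xi_0>\frac13$, which forces $\xi_1=\xi_2=\eta/2$. From $\sum\theta_C\equiv0$ we get $\xi_0=\eta$, and $3\xi_0\equiv-\eta$ gives $4\eta\equiv0$. The age is then $3\eta\ge\frac34$.

Thus every element with $\eta\ne0$ has age greater than $\frac23$, which proves (2). \qed

\begin{thebibliography}{CGHL}

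\bibitem[ACT]{ACT} D.~Allcock, J.~Carlson and D.~Toledo, \emph{The complex hyperbolic geometry of the moduli space of cubic surfaces}, J. Algebraic Geom. \textbf{11} (2002), 659--724.

\bibitem[CGH]{CGH} S.~Casalaina-Martin, S.~Grushevsky and K.~Hulek, \emph{The birational geometry of moduli of cubic surfaces and cubic surfaces with a line}, arXiv:2312.15369.

\bibitem[CGHL]{CGHL} S.~Casalaina-Martin, S.~Grushevsky, K.~Hulek and R.~Laza, \emph{Non-isomorphic smooth compactifications of the moduli space of cubic surfaces}, Nagoya Math. J., doi:10.1017/nmj.2023.27; numbering as in arXiv:2207.03533.

\bibitem[Chu]{Chu} H.~Chu, \emph{Log Calabi--Yau wall crossing for moduli of cubic surfaces}, arXiv:2609.34429.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DvG]{DvG} E.~Dardanelli and B.~van Geemen, \emph{Hessians and the moduli space of cubic surfaces}, Contemp. Math. \textbf{422} (2007), 17--36.

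\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[HKM]{HKM} K.~Hulek, S.~Kond\=o and Y.~Maeda, \emph{Compactifications of the ancestral Eisenstein Deligne--Mostow variety}, arXiv:2403.18345.

\bibitem[HM]{HM} K.~Hulek and Y.~Maeda, \emph{The universe of Deligne--Mostow varieties}, arXiv:2504.16235.

\bibitem[IR]{IR} Y.~Ito and M.~Reid, \emph{The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\CC)$}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 221--240.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Birational geometry and derived categories}, arXiv:1710.07370.

\bibitem[Kir]{Kir} F.~Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985), 41--85.

\bibitem[KL]{KL} J.~Koll\'ar and M.~Larsen, \emph{Quotients of Calabi--Yau varieties}, Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. 270, Birkh\"auser, 2009, 179--211.

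\bibitem[KM]{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Pri]{Pri} D.~Prill, \emph{Local classification of quotients of complex manifolds by discontinuous groups}, Duke Math. J. \textbf{34} (1967), 375--386.

\bibitem[Sch]{Sch} N.~Schock, \emph{The $W(E_6)$-invariant birational geometry of the moduli space of marked cubic surfaces}, arXiv:2309.15264.

\end{thebibliography}

\end{document}
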